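\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Assump}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}

\begin{document}

\title{Periodic waves on the Einstein cylinder from every linear mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three completely resonant models on $\mathbb R\times\mathbb S^3$: the conformal cubic wave equation in spherical symmetry, the same equation for Hopf plane waves, and the spherically symmetric Yang--Mills equation. Chatzikaleas and Smulevici constructed small time-periodic solutions of these models for a set of frequencies of measure zero. In the last two models they treated the first six modes, with restrictions on the Hopf momenta. We prove that, in all three models and for all momenta, every linear mode gives rise to a family of real-analytic time-periodic solutions. The family is defined for all amplitudes in $(0,\eta)$ outside a set of measure at most $\eta^{c/\eta^2}$.

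The proof has two parts. The first is a Nash--Moser version of the Bambusi--Paleari theorem, which allows quadratic terms and uses only selection rules for the mode couplings. The second is the verification of its non-degeneracy condition. For Hopf waves, this rests on a monotonicity property of quartic integrals of Jacobi functions. For Yang--Mills, it rests on an exact identity between the cubic term and the backreaction of the quadratic term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Time-periodic waves and the Anti-de Sitter spacetime}
Under reflecting boundary conditions, linear waves on the Anti-de Sitter spacetime (AdS) do not decay and their frequencies are resonant. The simulations of Bizo\'n--Rostworowski \cite{BR} indicate that this leads to non-linear instability, and Moschidis \cite{Mo} proved instability for the Einstein--massless Vlasov system. On the other hand, Maliborski--Rostworowski \cite{MR} found numerically that individual linear modes of the Einstein--scalar field system continue to time-periodic solutions.

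Chatzikaleas--Smulevici \cite{CS} established the latter phenomenon for three semi-linear models on the Einstein cylinder, half of which is conformal to AdS. Their theorem is restricted in the modes it covers, in the regularity it gives and in the size of the set of frequencies. This paper addresses all three restrictions.

\subsection{The conformal wave and Yang--Mills models}
Each model has the form
\begin{equation}\label{pde}
(\partial_t^2+L)u+a_2u^2+a_3u^3=0
\end{equation}
for a real function $u(t,x)$. We keep the abbreviations of \cite{CS}.
\begin{itemize}
\item CW: spherically symmetric solutions of $(\partial_t^2-\Delta_{\mathbb S^3}+1)\phi+|\phi|^2\phi=0$. Here $x\in(0,\pi)$ and
\[L=-\partial_x^2-2\cot x\,\partial_x+1,\qquad a_2=0,\quad a_3=1.\]
\item CH: solutions $\phi=u(t,x)e^{i(\mu_1\xi_1+\mu_2\xi_2)}$ of the same equation, in Hopf coordinates $(x,\xi_1,\xi_2)$, with $(\mu_1,\mu_2)\in\mathbb Z^2$. Here $x\in(0,\pi/2)$ and
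\[L=-\partial_x^2-2\cot 2x\,\partial_x+\frac{\mu_1^2}{\sin^2x}+\frac{\mu_2^2}{\cos^2x}+1,\qquad a_2=0,\quad a_3=1.\]
\item YM: solutions $\phi=1+u\sin^2x$ of the spherically symmetric $SU(2)$ Yang--Mills equation $\phi_{tt}-\phi_{xx}+(\phi^3-\phi)/\sin^2x=0$. Here $x\in(0,\pi)$ and
\[L=-\partial_x^2-4\cot x\,\partial_x+4,\qquad a_2=3,\quad a_3=\sin^2x.\]
\end{itemize}
The operator $L$ has an orthonormal eigenbasis $\{e_n:n\ge0\}$ in a weighted space $L^2(\nu)$, recalled in Section \ref{sec:eigen}. We write $Le_n=\omega_n^2e_n$, where $\omega_n$ equals $n+1$, $2n+1+|\mu_1|+|\mu_2|$ and $n+2$ respectively. We call $u$ real-analytic if $\phi$ is real-analytic on $\mathbb R\times\mathbb S^3$ (CW, CH), or if $u$ is real-analytic as a zonal function on $\mathbb R\times\mathbb S^5$ (YM).

\subsection{Main results and general strategy}
The solutions of \cite{CS} have frequency parameter in the null set
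\[
\mathcal W_\alpha=\{\Omega:\ |\Omega l-\omega_n|\ge\alpha/l\ \text{ for all }l\ge1,\ n\ge0\text{ with }\omega_n\ne l\},
\]
and take values in a Sobolev space fixed in advance. They bifurcate from $e_\gamma$, where $\gamma$ is arbitrary for CW and $\gamma\le5$ for CH and YM. For CH it is also assumed that $\mu_1=\mu_2$ is either at most $5$ or sufficiently large. We prove the following.

\begin{theorem}[Main result 1: time-periodic solutions from every mode]\label{thm1}
Consider CW, CH with any $(\mu_1,\mu_2)\in\mathbb Z^2$, or YM. Let $\gamma\ge0$ be any integer and set
\[N=\omega_\gamma,\qquad\Omega_\eps=\sqrt{1+\varsigma\eps^2},\]
with $\varsigma=1$ for CW and CH, and $\varsigma=-1$ for YM. There exist $\eps_0,c,C,\kappa>0$, a Borel set $\cE\subset(0,\eps_0)$ with
\begin{equation}\label{measure}
\big|(0,\eta)\setminus\cE\big|\le\eta^{c/\eta^2}\qquad\text{for all }0<\eta\le\eps_0,
\end{equation}
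and solutions $\{u_\eps:\eps\in\cE\}$ of \eqref{pde} with the following properties:
\begin{enumerate}
\item $u_\eps$ is even in $t$ and has minimal period $2\pi/(N\Omega_\eps)$;
\item $u_\eps$ is real-analytic in space and time;
\item $u_\eps$ stays close to the linear mode in an analytic norm, hence in every $H^s$:
\[\sup_{t\in\mathbb R}\big\|e^{\sqrt L}\big(u_\eps(t,\cdot)-\eps\kappa\cos(N\Omega_\eps t)\,e_\gamma\big)\big\|_{L^2(\nu)}\le C\eps^2.\]
\end{enumerate}
Moreover, for each $\alpha>0$, the set $\cE$ contains every sufficiently small $\eps>0$ with $\Omega_\eps\in\mathcal W_\alpha$.
\end{theorem}

We deduce this from an abstract theorem with the following hypotheses.

\begin{Assump}\label{ass}
\leavevmode
\begin{itemize}
\item[(A1)] $\nu$ is a finite measure and $a_2,a_3\in L^\infty(\nu)$ are real. The $e_n$ form a real orthonormal basis of $L^2(\nu)$, with $Le_n=\omega_n^2e_n$ for integers $1\le\omega_0<\omega_1<\cdots$. For some $p\ge0$, $\|e_n\|_\infty\le C\omega_n^p$.
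\item[(A2)] For $r\in\{2,3\}$, $\int a_re_{n_1}\cdots e_{n_r}e_m\,d\nu=0$ whenever $\omega_m\ge\omega_{n_1}+\dots+\omega_{n_r}$.
\end{itemize}
\end{Assump}

Define the Fourier coefficients
\[A_{nm}=\int a_3e_n^2e_m^2\,d\nu,\qquad B_{ijm}=\int a_2e_ie_je_m\,d\nu.\]
Given $\gamma$ and $N=\omega_\gamma$, put, for $m\ge\gamma$,
\begin{equation}\label{K}
K_m=\frac32A_{\gamma m}-\sum_j\frac{B_{\gamma\gamma j}B_{mmj}}{\omega_j^2}-\sum_jB_{\gamma mj}^2\Big(\frac1{\omega_j^2-(\omega_m+N)^2}+\frac1{\omega_j^2-(\omega_m-N)^2}\Big).
\end{equation}
The sums run over those $j$ for which the coefficients $B$ involved are non-zero. By (A2) the sums are finite and no denominator vanishes.

\begin{theorem}[Main result 2: a Nash--Moser version of the Bambusi--Paleari theorem]\label{thm2}
Let Assumptions \ref{ass} hold. Suppose that $\gamma$ satisfies the non-degeneracy condition
\begin{equation}\label{ND}
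K_\gamma\ne0,\qquad \omega_m^2K_\gamma\ne2N^2K_m\quad\text{for all }m>\gamma\text{ such that }N\text{ divides }\omega_m.
\end{equation}
Then the conclusions of Theorem \ref{thm1} hold for \eqref{pde} with $\varsigma=\operatorname{sign}K_\gamma$ and $\kappa^2=2N^2/|K_\gamma|$, except that (2) is replaced by
\begin{equation}\label{decay}
u_\eps=\sum_{l,n\ge0}u_{ln}\cos(l\Omega_\eps t)e_n,\qquad\sum_{l,n\ge0}\eps^{-c(l+\omega_n)}|u_{ln}|\le C.
\end{equation}
\end{theorem}

We work with functions that have the minimal period of the chosen mode. In this class the linearized resonant system is diagonal, and the $2\times2$ determinants that are checked case by case in \cite{CS} do not appear. Since $\omega_m\ge2N$ in \eqref{ND}, it then suffices to show that $0\le K_m/K_\gamma\le1$.

For CH, we show that the Gram matrix $(A_{nm})$ is intertwined with its transpose action by an explicit triangular matrix. This determines the triangular factor of $(A_{nm})$ and gives $A_{\gamma m}\le A_{\gamma\gamma}$ for $m\ge\gamma$, with no linearization formula. For YM, we show that $K_m=-3A_{\gamma m}$ exactly.

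For Theorem \ref{thm2}, we use that no small divisor occurs below frequencies of order $\eps^{-2}$. Truncating there gives an approximate solution with error $\eps^{c/\eps^2}$. The iteration starts from this approximation and can therefore tolerate extremely small eigenvalues.

\subsection{Remarks}
\leavevmode

\noindent(Size of the gaps) It is observed in \cite{CS} that the numerical constructions of periodic solutions do not seem to detect small divisors. The bound \eqref{measure} is consistent with this: the excluded amplitudes have measure smaller than $e^{-b/\eta^2}$, for every $b$, as $\eta\to0$.

\smallskip\noindent(Multiplicity) For any finite number of modes, the intersection of the sets $\cE$ still satisfies \eqref{measure}, with different constants. The corresponding solutions share the period $2\pi/\Omega_\eps$ and have distinct minimal periods.

\smallskip\noindent(What is not proved) We do not know whether solutions close to the mode exist for \emph{all} small $\eps$, and we prove no lower bound on the gaps. We also make no claim about non-degeneracy of the 1-modes in the larger class of all $2\pi$-periodic functions.

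\smallskip\noindent(Proof) Separation of singular sites and variation of eigenvalues are classical tools, going back to Craig--Wayne \cite{CrW} and Bourgain \cite{Bo}; see also \cite{BB2,BBP}. Subspaces of functions with smaller period are used to prove multiplicity in \cite{BLS} and in the earlier work of Berti--Bolle cited there. The treatment of a non-resonant quadratic term by its backreaction follows \cite{BB,CS}. Starting an iteration from an exponentially accurate approximation is familiar in finite-dimensional KAM theory \cite{MG}.

\subsection{Previous works}
For the completely resonant string, Bambusi--Paleari \cite{BP} obtained periodic solutions with frequencies in $\mathcal W_\alpha$. Sets of density one were reached by Gentile--Mastropietro--Procesi \cite{GMP} and Berti--Bolle \cite{BB}.

Two later papers are closest to ours. Berti--Langella--Silimbani \cite{BLS} construct Hopf waves with arbitrary momenta by variational methods. Their frequencies lie in a null set, and their solutions are not shown to bifurcate from a prescribed mode. Silimbani \cite{Si} treats every mode of CW for a set of frequencies of density one, with solutions that are analytic in time and smooth in space. He leaves the corresponding problem for Hopf waves open. Theorem \ref{thm1} solves that problem and the analogous one for YM. For CW, it strengthens density one to \eqref{measure} and adds analyticity in space.

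Massive Klein--Gordon equations on AdS are studied in \cite{CS2}. Ficek--Maliborski \cite{FM} give a computer-assisted construction of large periodic solutions of CW at a rational frequency. For YM, perturbative and numerical constructions appear in \cite{Ma}, and the resonant system is studied in \cite{vT}. We claim no priority for the closed forms of individual YM coefficients, which we derive below for completeness.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:NM} proves Theorem \ref{thm2}.
\item Section \ref{sec:eigen} recalls the eigenfunctions and checks Assumptions \ref{ass}.
\item Section \ref{sec:coef} analyses the Fourier coefficients.
\item Section \ref{sec:ND} verifies \eqref{ND} and proves Theorem \ref{thm1}.
\end{itemize}

\subsection{Notation}
The positive constants $c$ and $C$ depend only on the model and on $\gamma$, and may change from line to line. A dot denotes $\partial_\eps$. We identify a function with its multiplication operator.

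\section{A Nash--Moser version of the Bambusi--Paleari theorem}\label{sec:NM}

Throughout this section the hypotheses of Theorem \ref{thm2} are in force.

\subsection{Preliminaries}
Writing $u(t)=q(\Omega t)$ with $\Omega=\Omega_\eps$, we must solve
\begin{equation}\label{qeq}
Dq+f(q)=0,\qquad D=\Omega^2\partial_\tau^2+L,\qquad f(q)=a_2q^2+a_3q^3.
\end{equation}
We take $q$ even and $2\pi/N$-periodic in $\tau$. A \emph{site} is a pair $k=(l,n)$ with $l\in\{0,N,2N,\dots\}$ and $n\ge0$, and we set $|k|=l+\omega_n$. There are at most $R^2$ sites with $|k|\le R$.

Let $\varphi_k$ be the function $\cos(l\tau)e_n$, normalized in $L^2(\frac{d\tau}{2\pi}\otimes\nu)$. In this basis $D$ is diagonal, with entries $D_k=\omega_n^2-\Omega^2l^2$.

Let $s=p+2$. For $\sigma\ge0$, let $X_\sigma$ be the space of real series $q=\sum q_k\varphi_k$ with
\[\|q\|_\sigma=\sum_k|k|^se^{\sigma|k|}|q_k|<\infty.\]
For a matrix $V$ indexed by sites, let $[V]_\sigma$ be the supremum of the row sums and column sums of $e^{\sigma||k|-|k'||}|V_{kk'}|$. This norm is submultiplicative. By Schur's test, it dominates the $L^2$ operator norm.

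\begin{lemma}[Product estimates]\label{product}
We have $\|q\|_\infty\le C\|q\|_0$. For $r\in\{2,3\}$, and with $C$ independent of $\sigma\ge0$,
\[[a_ru_1\cdots u_{r-1}]_\sigma\le C\prod_{i<r}\|u_i\|_\sigma,\qquad\|a_ru_1\cdots u_r\|_\sigma\le C\prod_{i\le r}\|u_i\|_\sigma.\]
\end{lemma}

\begin{proof}
The first bound follows from (A1). For the others, we may take $u_i=\varphi_{k_i}$. Let $g=a_r\varphi_{k_1}\cdots\varphi_{k_{r-1}}$ and $b=\sum_{i<r}|k_i|$.

By (A2) and integration in $\tau$, the entry $g_{kk'}$ vanishes unless $|l-l'|+|\omega_n-\omega_{n'}|\le b$. So each row and column has at most $(2b+1)^2\le25\prod_{i<r}|k_i|^2$ non-zero entries. Each entry is bounded by $\|g\|_\infty\le C\prod_{i<r}|k_i|^p$. This proves the matrix bound.

For the last bound, order the factors so that $|k_r|$ is the largest. Then $g\varphi_{k_r}$ is supported on $|k|\le3|k_r|$, and hence $\|g\varphi_{k_r}\|_\sigma\le3^s[g]_\sigma\|\varphi_{k_r}\|_\sigma$.
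\end{proof}

\subsection{The resonant operator at a 1-mode}
Call $k$ a \emph{kernel site} if $l=\omega_n$. Let $Q$ be the projection onto these sites and let $P=\mathrm{Id}-Q$. The range of $Q$ is spanned by the functions $h_m=\cos(\omega_m\tau)e_m$ with $N\mid\omega_m$; in particular $m\ge\gamma$.

A product of three such cosines has non-zero mean only if one frequency is the sum of the other two. Hence (A2) gives
\begin{equation}\label{nonres}
Q(a_2vv')=0\qquad\text{for all }v,v'\in QX_0.
\end{equation}
Let $D_*$ be the restriction of $\partial_\tau^2+L$ to the range of $P$. Its entries have modulus at least $|k|$. Define the cubic map
\[\cC(v)=Q\big[a_3v^3-2a_2v\,D_*^{-1}(a_2v^2)\big].\]

\begin{lemma}[The 1-mode and its differential]\label{onemode}
The function $v_*=\kappa h_\gamma$ solves $v=\varsigma L^{-1}\cC(v)$. The operator $\mathrm{Id}-\varsigma L^{-1}d\cC(v_*)$ is diagonal, and its inverse is bounded on $QX_\sigma$ uniformly in $\sigma$.
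\end{lemma}

\begin{proof}
We have
\[d\cC(h_\gamma)h_m=Q\big[3a_3h_\gamma^2h_m-2a_2h_mD_*^{-1}(a_2h_\gamma^2)-4a_2h_\gamma D_*^{-1}(a_2h_\gamma h_m)\big].\]
Pair this with $h_{m'}$. The integral in $\tau$ vanishes unless $m'=m$, or $\omega_m+\omega_{m'}=2N$, or $|\omega_m-\omega_{m'}|=2N$. The second case forces $m=m'=\gamma$.

In the third case, say $\omega_{m'}=\omega_m+2N$, the spatial factors are
\[\int a_3e_\gamma^2e_me_{m'}\,d\nu,\qquad B_{\gamma\gamma j}B_{mm'j},\qquad B_{\gamma mj}B_{\gamma m'j}.\]
By (A2), if any of these were non-zero we would have $\omega_{m'}<\omega_m+2N$. So $d\cC(h_\gamma)$ is diagonal.

Now insert
\[h_\gamma^2=\tfrac12(1+\cos2N\tau)e_\gamma^2,\qquad h_\gamma h_m=\tfrac12\sum_\pm\cos\big((\omega_m\pm N)\tau\big)e_\gamma e_m.\]
For $m>\gamma$, the three terms of $d\cC(h_\gamma)h_m$ give the three terms of \eqref{K}. Thus $d\cC(h_\gamma)h_m=K_mh_m$.

Likewise, $\cC(h_\gamma)=\frac13d\cC(h_\gamma)h_\gamma$ is a multiple of $h_\gamma$, with coefficient
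\[\frac34A_{\gamma\gamma}-\sum_jB_{\gamma\gamma j}^2\Big(\frac1{\omega_j^2}+\frac1{2(\omega_j^2-4N^2)}\Big)=\frac{K_\gamma}2.\]
Since $\varsigma\kappa^2=2N^2/K_\gamma$, the first claim follows.

The diagonal entries of $\mathrm{Id}-\varsigma L^{-1}d\cC(v_*)$ are $-2$ for $m=\gamma$, and $1-2N^2K_m/(\omega_m^2K_\gamma)$ for $m>\gamma$. They are non-zero by \eqref{ND}. They tend to $1$, because $d\cC(h_\gamma)$ is bounded on $QX_0$ by Lemma \ref{product}.
\end{proof}

\begin{remark}
In the arXiv version of \cite{CS}, the term corresponding to the first sum in \eqref{K} has half the weight given here. Our weight is the one consistent with the identity $d\cC(v)v=3\cC(v)$. We do not use the formulas of \cite{CS} for the differential.
\end{remark}

\subsection{Solution to the truncated P- and Q-equations}
From now on $\eta>0$ is sufficiently small and $\eps\in\cE_0:=(\eta/2,\eta)$. Set
\[R_0=\frac1{2\eta^2},\qquad\sigma_0=\frac{\log(1/\eta)}{32N}.\]
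Let $\Pi_0$ be the projection onto the sites with $|k|\le R_0$.

\begin{lemma}[The first approximation]\label{first}
There is a real-analytic map $\cE_0\ni\eps\mapsto q_0\in\Pi_0X_0$ such that $Dq_0+\Pi_0f(q_0)=0$. For $0\le\sigma\le\sigma_0$ and $Y=e^{4N\sigma}\le\eta^{-1/8}$, it satisfies
\[\|q_0-\eps v_*\|_\sigma\le C\eta^2Y^4,\qquad\|q_0\|_\sigma+\eta\|\dot q_0\|_\sigma\le C\eta Y.\]
The symmetric matrix $\Pi_0(D+f'(q_0))\Pi_0$ has no eigenvalue in $(-c\eta^2,c\eta^2)$.
\end{lemma}

\begin{proof}
If $|k|\le R_0$, then $|\Omega l-l|\le1/2$. So $|D_k|\ge|k|/4$ at every such site outside the kernel. It follows that, as operators on $X_\sigma$,
\begin{equation}\label{Dinv}
\|D^{-1}\Pi_0P-D_*^{-1}P\|+\|L^{-1}(\mathrm{Id}-\Pi_0)Q\|\le C\eta^2,\qquad\|\partial_\eps D^{-1}\Pi_0P\|\le C\eta.
\end{equation}
Write $q=\eps v+\eps^2w$ with $z=(v,w)\in QX_\sigma\times PX_\sigma$, and define
\[G_\eps(z)=\begin{pmatrix}v-\varsigma L^{-1}\Pi_0Q\big[2a_2vw+\eps a_2w^2+a_3(v+\eps w)^3\big]\\[2pt] w+D^{-1}\Pi_0P\big[a_2(v+\eps w)^2+\eps a_3(v+\eps w)^3\big]\end{pmatrix}.\]
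Any zero of $G_\eps$ is supported on $|k|\le R_0$. For $z$ with this support, \eqref{nonres} gives
\begin{equation}\label{GF}
G_\eps(z)=\big(-\varsigma\eps^{-3}L^{-1}QF(q),\ \eps^{-2}D^{-1}PF(q)\big),\qquad F(q)=Dq+\Pi_0f(q).
\end{equation}
We compare $G_\eps$ with
\[G_*(z)=\big(v-\varsigma L^{-1}Q[2a_2vw+a_3v^3],\ w+D_*^{-1}(a_2v^2)\big).\]
By Lemma \ref{onemode}, $G_*$ vanishes at $z_*=(v_*,-D_*^{-1}(a_2v_*^2))$. We have $\|v_*\|_\sigma\le CY^{1/2}$ and $\|z_*\|_\sigma\le CY$.

The equation $dG_*(z_*)(v',w')=(g_1,g_2)$ is equivalent to
\[\big(\mathrm{Id}-\varsigma L^{-1}d\cC(v_*)\big)v'=g_1+2\varsigma L^{-1}Q(a_2v_*g_2),\qquad w'=g_2-2D_*^{-1}(a_2v_*v').\]
Hence $\|dG_*(z_*)^{-1}\|\le CY$. On the unit ball around $z_*$, Lemma \ref{product} and \eqref{Dinv} give
\[\|G_\eps-G_*\|+\|dG_\eps-dG_*\|\le C\eta Y^3,\qquad\|d^2G_*\|\le CY,\qquad\|\partial_\eps G_\eps\|\le CY^3.\]
Therefore $z\mapsto z-dG_*(z_*)^{-1}G_\eps(z)$ maps a ball of radius $C\eta Y^4$ around $z_*$ into itself. Its Lipschitz constant there is at most $C\eta Y^6\le C\eta^{1/4}$.

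The fixed point $z$ is the limit of the iterates of $z_*$, so it does not depend on $\sigma$. It satisfies $\|dG_\eps(z)^{-1}\|\le CY$. By the implicit function theorem it is analytic in $\eps$, and $\|\dot z\|_\sigma\le CY^4$. The bounds on $q_0=\eps v+\eps^2w$ follow.

Finally, let $dF(q_0)h=\lambda h$ with $0\ne h\in\Pi_0X_0$. Put $z'=(\eps^{-1}Qh,\eps^{-2}Ph)$. Differentiating \eqref{GF} and taking $\sigma=0$, we get
\[\eps^{-1}\|h\|_0\le\|z'\|_0\le C\|dG_\eps(z)z'\|_0\le C\eps^{-3}|\lambda|\,\|h\|_0.\]
So $|\lambda|\ge c\eta^2$.
\end{proof}

\subsection{Inversion of the linearized operator}
Call a site \emph{singular} if $|D_k|\le\eta^{1/2}$. The next lemma converts an $L^2$ bound on the inverse into a bound in the analytic norms.

\begin{lemma}[Weighted bound for the inverse]\label{inverse}
Let $T=D+V$ act on the sites $|k|\le R$, where $V$ is symmetric and $[V]_\sigma\le\eta^{3/4}$. Let $0<\rho\le\sigma$, $0<d\le r$ and $\Gamma\ge\eta^{-1/2}$ satisfy $4\Gamma Re^{-\rho d}\le1$. Assume that:
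\begin{itemize}
\item[(a)] $T$ has no eigenvalue in $[-1/\Gamma,1/\Gamma]$;
\item[(b)] distinct singular sites with $r\le|k|,|k'|\le R$ satisfy $||k|-|k'||\ge d$.
\end{itemize}
Then $\|T^{-1}g\|_{\sigma-\rho}\le18\,\Gamma R^{s+1}e^{2\sigma r}\|g\|_{\sigma-\rho}$.
\end{lemma}

\begin{proof}
Let $\sS$ be the set of singular sites and $\sR$ its complement. A Neumann series gives $[T_{\sR\sR}^{-1}]_\sigma\le2\eta^{-1/2}$. So $E=T_{\sR\sR}^{-1}V_{\sR\sS}$ satisfies $[E]_\sigma\le1$. The Schur complement is
\[\Sigma=D_{\sS\sS}+W,\qquad W=V_{\sS\sS}-V_{\sS\sR}E,\qquad[W]_\sigma\le1.\]
We have
\begin{equation}\label{schur}
T^{-1}=\begin{pmatrix}T_{\sR\sR}^{-1}&0\\0&0\end{pmatrix}+\begin{pmatrix}-E\\ \mathrm{Id}\end{pmatrix}\Sigma^{-1}\begin{pmatrix}-E^{\top}&\mathrm{Id}\end{pmatrix}.
\end{equation}
In particular, $\Sigma^{-1}=(T^{-1})_{\sS\sS}$ has $L^2$ norm at most $\Gamma$.

By (b), at most one singular site has $|k|\in[r,r+d)$. Let $r'=|k|$ if there is such a site, and $r'=r$ otherwise. Put $\chi(k)=\max(|k|,r')$ and partition $\sS$ into the level sets of $\chi$. On different blocks, the values of $\chi$ differ by at least $d$.

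Define $[\,\cdot\,]'_\sigma$ like $[\,\cdot\,]_\sigma$, with $\chi(k)$ in place of $|k|$. This norm is submultiplicative, dominates the $L^2$ operator norm, and is at most $[\,\cdot\,]_\sigma$. Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ is the block-diagonal part. Then
\[[\Sigma_1]'_{\sigma-\rho}\le e^{-\rho d}\le\frac1{4\Gamma R}.\]
Consequently $\Sigma_0^{-1}$ has $L^2$ norm at most $2\Gamma$. Each block has at most $R^2$ elements and $\chi$ is constant on it. So Cauchy--Schwarz gives $[\Sigma_0^{-1}]'_{\sigma-\rho}\le2\Gamma R$.

A Neumann series now gives $[\Sigma^{-1}]'_{\sigma-\rho}\le4\Gamma R$, and \eqref{schur} gives $[T^{-1}]'_{\sigma-\rho}\le18\Gamma R$. The lemma follows from $|k|\le\chi(k)\le|k|+2r$ and $1\le|k|^s\le R^s$.
\end{proof}

\subsection{The iteration}
Let $\theta=10^{-3}/(s+6)$. Define
\[R_1=e^{\theta\sigma_0R_0},\qquad r_0=d_0=R_0/100,\]
and, for $j\ge1$,
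\[R_{j+1}=R_j^2,\qquad r_j=R_j^{1/2},\qquad d_j=R_j^{1/4}.\]
For $j\ge0$, set
\[\rho_j=2^{-j-2}\sigma_0,\quad\sigma_{j+1}=\sigma_j-\rho_j,\quad\Gamma_j=R_{j+1}^6,\quad\delta_j=e^{-\rho_jR_j},\quad Z_j=18R_{j+1}^{s+7}e^{2\sigma_0r_j}.\]
Then $\sigma_j\ge\sigma_0/2$ and, for small $\eta$,
\begin{equation}\label{params}
4\Gamma_jR_{j+1}e^{-\rho_jd_j}\le1,\qquad Z_j\le\delta_j^{-1/8},\qquad\sum_{j\ge0}\delta_j^{1/2}\le\eta^4.
\end{equation}
For $j=0$, the first two inequalities follow from $7\theta<\frac1{400}$ and $(s+7)\theta+\frac1{50}<\frac1{32}$. For $j\ge1$, they follow from $2^j\le\log R_j$, which gives $\rho_j\ge1/\log R_j$ and $\sigma_0\le4\rho_j\log R_j$. The same bounds give the third inequality.

Let $\Pi_j$ be the projection onto $|k|\le R_j$. Once $q_j$ is defined on an open set $\cE_j$, put
\[T_j=\Pi_{j+1}(D+f'(q_j))\Pi_{j+1}.\]
Let $\cE_{j+1}$ be the open set of $\eps\in\cE_j$ for which $T_j$ satisfies conditions (a) and (b) of Lemma \ref{inverse}, with $(R,\Gamma,r,d)=(R_{j+1},\Gamma_j,r_j,d_j)$.

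\begin{prop}[Convergence]\label{iterate}
For each $j\ge1$ there is a real-analytic map $\cE_j\ni\eps\mapsto q_j\in\Pi_jX_0$ such that $Dq_j+\Pi_jf(q_j)=0$ and
\[\|q_j-q_{j-1}\|_{\sigma_j}+\|\dot q_j-\dot q_{j-1}\|_{\sigma_j}\le\delta_{j-1}^{1/2}.\]
\end{prop}

\begin{proof}
Suppose $q_0,\dots,q_j$ have been constructed. By \eqref{params} and Lemma \ref{first},
\begin{equation}\label{apriori}
\|q_j-q_0\|_{\sigma_j}+\|\dot q_j-\dot q_0\|_{\sigma_j}\le\eta^4,\qquad\|q_j\|_{\sigma_j}+\eta\|\dot q_j\|_{\sigma_j}\le C\eta^{7/8}.
\end{equation}
In particular $[f'(q_j)]_{\sigma_j}\le\eta^{3/4}$. For $\eps\in\cE_{j+1}$, Lemma \ref{inverse} therefore bounds $T_j^{-1}$ by $Z_j$ on $\Pi_{j+1}X_{\sigma_{j+1}}$.

The equation for $q_{j+1}=q_j+h$ is
\[h=-T_j^{-1}\Big[(\Pi_{j+1}-\Pi_j)f(q_j)+\Pi_{j+1}\big(f(q_j+h)-f(q_j)-f'(q_j)h\big)\Big].\]
Since $\|(\mathrm{Id}-\Pi_j)g\|_{\sigma_{j+1}}\le\delta_j\|g\|_{\sigma_j}$, the first term in the bracket has norm at most $\delta_j$. The second has norm $O(\|h\|_{\sigma_{j+1}}^2)$. As $Z_j^2\delta_j\le\delta_j^{3/4}$, the right-hand side is a contraction of the ball $\|h\|_{\sigma_{j+1}}\le2Z_j\delta_j$.

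At the fixed point, $T=\Pi_{j+1}(D+f'(q_{j+1}))\Pi_{j+1}$ has inverse bounded by $2Z_j$. So $h$ is analytic in $\eps$. Differentiating the equations for $q_{j+1}$ and $q_j$ and subtracting, we find
\[T\dot h=-\dot Dh-\Pi_{j+1}\big(f'(q_{j+1})-f'(q_j)\big)\dot q_j-(\Pi_{j+1}-\Pi_j)f'(q_j)\dot q_j.\]
The right-hand side has norm at most $C(R_{j+1}^2+\eta^{-1})Z_j\delta_j\le CZ_j^2\delta_j$. Hence
\[\|h\|_{\sigma_{j+1}}+\|\dot h\|_{\sigma_{j+1}}\le CZ_j^3\delta_j\le C\delta_j^{5/8}\le\delta_j^{1/2}.\qedhere\]
\end{proof}

\subsection{The set of amplitudes}
Write $\cE^\eta=\bigcap_j\cE_j$. By \eqref{apriori} and Lemma \ref{first} with $\sigma=0$, the potential $V=f'(q_j)$ satisfies
\begin{equation}\label{V}
\|V-2\eps a_2v_*\|_\infty\le C\eta^2,\qquad\|V-f'(q_0)\|_\infty\le C\eta^4,\qquad\|\dot V\|_\infty\le C.
\end{equation}

\begin{lemma}[Variation of small eigenvalues]\label{variation}
Let $\eps\in\cE_j$ and $T_jh=\lambda h$, with $\|h\|_{L^2}=1$ and $|\lambda|\le\eta^3$. Then
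\[\|(\mathrm{Id}-\Pi_0)h\|_{L^2}\ge c\eta,\qquad-\varsigma\langle\dot T_jh,h\rangle\ge1.\]
\end{lemma}

\begin{proof}
By Lemma \ref{first} and \eqref{V}, the inverse of $\Pi_0(D+V-\lambda)\Pi_0$ has $L^2$ norm at most $C\eta^{-2}$. Projecting the eigenvalue equation by $\Pi_0$ and using $\|V\|_\infty\le C\eta$, we obtain
\[\|\Pi_0h\|_{L^2}\le C\eta^{-1}\|(\mathrm{Id}-\Pi_0)h\|_{L^2}.\]
This proves the first claim, and hence $\sum|k|^2h_k^2\ge c\eta^2R_0^2\ge c\eta^{-2}$.

The identity $\langle T_jh,h\rangle=\lambda$ gives $\sum\omega_n^2h_k^2\le2\sum l^2h_k^2+1$. Therefore $\sum l^2h_k^2\ge c\eta^{-2}$. Since $\dot D_k=-2\varsigma\eps l^2$, we conclude that $-\varsigma\langle\dot T_jh,h\rangle\ge c\eta^{-1}-C\ge1$.
\end{proof}

\begin{lemma}[Measure estimate]\label{meas}
We have $|\cE_0\setminus\cE^\eta|\le R_1^{-1/5}=\eta^{\theta/(320N\eta^2)}$.
\end{lemma}

\begin{proof}
\emph{Condition (a).} On each connected component of $\cE_j$, the matrix $T_j$ is symmetric and analytic in $\eps$. By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, its eigenvalues and normalized eigenvectors form analytic branches, with $\dot\lambda=\langle\dot T_jh,h\rangle$. There are at most $R_{j+1}^2$ branches. By Lemma \ref{variation}, each lies in $[-1/\Gamma_j,1/\Gamma_j]$ on at most one interval, of length at most $2/\Gamma_j$.

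Each $D_k$ is monotone in $\eps$, so a given pair of sites violates (b) on at most one interval. The number $\mathfrak n_j$ of components of $\cE_j$ thus satisfies
\[\mathfrak n_0=1,\qquad\mathfrak n_{j+1}\le\mathfrak n_j(1+R_{j+1}^2)+R_{j+1}^4.\]
By induction $\mathfrak n_j\le R_j^5$, and so $\mathfrak n_j\le R_{j+1}^3$ for all $j$. At step $j$, condition (a) therefore removes measure at most $2R_{j+1}^5/\Gamma_j=2/R_{j+1}$.

\emph{Condition (b).} A singular site with $|k|\ge r_j$ satisfies $|\omega_n-\Omega l|\le2\eta^{1/2}/r_j$. Suppose that $k\ne k'$ violate (b), with $i=l-l'\ge0$. Then
\begin{equation}\label{dioph}
|\omega_n-\omega_{n'}-\Omega i|\le4\eta^{1/2}/r_j.
\end{equation}
This forces $i\ge1$ and $\omega_n\ge\omega_{n'}$. Hence $1\le i\le|k|-|k'|<d_j$.

If $j=0$, then $i|\Omega-1|\le1/2$, so $\operatorname{dist}(i\Omega,\mathbb Z)\ge|\Omega-1|\ge\eta^2/12$. The right-hand side of \eqref{dioph} equals $800\eta^{5/2}$, a contradiction. So nothing is removed at this step.

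If $j\ge1$, then for each $i$ the set of $\Omega\in(\frac12,\frac32)$ with $\operatorname{dist}(i\Omega,\mathbb Z)\le1/r_j$ has measure $2/r_j$. Since $|d\Omega/d\eps|\ge\eta/3$, condition (b) removes measure at most $6d_j/(\eta r_j)=6\eta^{-1}R_j^{-1/4}$. Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}[Strongly Diophantine frequencies]\label{Walpha}
Let $0<\alpha\le1$ and let $\eta$ be small in terms of $\alpha$. If $\eps\in\cE_0$ and $\Omega_\eps\in\mathcal W_\alpha$, then $\eps\in\cE^\eta$.
\end{lemma}

\begin{proof}
Outside the kernel, $|D_k|\ge\alpha/2$. At kernel sites with $|k|\ge r_0$, we have $|D_k|=\eps^2|k|^2/4\ge1$. So no site with $|k|\ge r_0$ is singular, and (b) holds for every $j$.

Suppose that $\eps\in\cE_j$ and that (a) fails, with normalized eigenvector $h$. Write $h_{>R}$ for the part of $h$ supported on $|k|>R$. For $R\ge r_0$, the eigenvalue equation gives
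\[\|h_{>R}\|_{L^2}\le4\alpha^{-1}\|(Vh)_{>R}\|_{L^2}.\]
In particular $\|h_{>r_0}\|_{L^2}\le C\eta/\alpha$. Multiplication by $a_2v_*$ changes $|k|$ by at most $2N$. So \eqref{V} yields
\[\|h_{>R_0}\|_{L^2}\le C\alpha^{-1}\big(\eta\|h_{>r_0}\|_{L^2}+\eta^2\big)\le C\eta^2/\alpha^2.\]
This contradicts Lemma \ref{variation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\eps\in\cE^\eta$. By Proposition \ref{iterate}, the $q_j$ converge in $X_{\sigma_0/2}$ to some $q$ with $\|q\|_{\sigma_0/2}\le1$. Passing to the limit at each site shows that $q$ solves \eqref{qeq}. Set $u_\eps(t)=q(\Omega_\eps t)$.

Since $e^{\sigma_0/2}=\eta^{-1/(64N)}$, the bound \eqref{decay} holds. Lemma \ref{first} with $\sigma=1$ and \eqref{apriori} give $\|q-\eps v_*\|_1\le C\eps^2$, which implies (3). In particular the coefficient of $h_\gamma$ in $q$ is non-zero, and (1) follows.

Finally, take $\eps_0$ small and let $\eta_i=(3/4)^i\eps_0$. The intervals $(\eta_i/2,\eta_i)$ cover $(0,\eps_0)$. Put $\cE=\bigcup_i\cE^{\eta_i}$, choosing either solution where two of these sets overlap. The interval $(0,\eta)$ is covered by those intervals with $\eta_i\le4\eta/3$. Summing Lemma \ref{meas} over them gives \eqref{measure}. The statement about $\mathcal W_\alpha$ is Lemma \ref{Walpha}.
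\end{proof}

\section{The linear eigenvalue problems}\label{sec:eigen}

The CH equation depends only on $|\mu_1|$ and $|\mu_2|$, so we assume from now on that $\mu_1,\mu_2\ge0$. The eigenfunctions are as follows \cite[Section 3]{CS}.
\begin{itemize}
\item CW: $d\nu=\frac2\pi\sin^2x\,dx$ and $e_n=\sin((n+1)x)/\sin x$.
\item CH: $d\nu=\sin2x\,dx$ and $e_n=\sqrt{\omega_n}\,\psi_n$, where
\[\psi_n=\Big(\frac{n!\,(n+\mu_1+\mu_2)!}{(n+\mu_1)!\,(n+\mu_2)!}\Big)^{1/2}\sin^{\mu_1}x\,\cos^{\mu_2}x\ P_n^{(\mu_1,\mu_2)}(\cos2x).\]
\item YM: $d\nu=\sin^4x\,dx$ and $e_n=\big(\frac\pi8(\omega_n^2-1)\big)^{-1/2}C_n^{(2)}(\cos x)$.
\end{itemize}
Here $P_n^{(\mu_1,\mu_2)}$ and $C_n^{(\lambda)}$ are the Jacobi and Gegenbauer polynomials.

\begin{lemma}[Bounds and selection rules]\label{check}
All three models satisfy Assumptions \ref{ass}. Moreover, for small $\eps$, a function satisfying \eqref{decay} is real-analytic.
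\end{lemma}

\begin{proof}
Up to a fixed constant, and the factor $e^{i(\mu_1\xi_1+\mu_2\xi_2)}$ for CH, $e_n$ is a normalized spherical harmonic of degree less than $\omega_n$ on $\mathbb S^3$ or $\mathbb S^5$. This gives (A1) with $p=2$. It also gives analyticity, since an expansion in spherical harmonics with exponentially decaying coefficients is real-analytic.

For (A2), each product $a_re_{n_1}\cdots e_{n_r}$ is a linear combination of $e_0,\dots,e_{m_0}$, as one sees by counting degrees. For $r=3$, we can take $m_0=n_1+n_2+n_3$ for CW, $m_0=n_1+n_2+n_3+\mu_1+\mu_2$ for CH, and $m_0=n_1+n_2+n_3+2$ for YM. For $r=2$ and YM, we can take $m_0=n_1+n_2$. In every case $\omega_{m_0}=\omega_{n_1}+\dots+\omega_{n_r}-2$.
\end{proof}

\section{The Fourier coefficients}\label{sec:coef}

\subsection{The CW model}
Here $e_n^2=e_0+e_2+\dots+e_{2n}$. Therefore
\begin{equation}\label{CWcoef}
A_{\gamma m}=\gamma+1\qquad\text{for all }m\ge\gamma.
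\end{equation}

\subsection{The CH model}
For $\mu_1=\mu_2$, the next proposition follows from explicit Gegenbauer formulas \cite[Section 5.2]{CS}. The proof below works for all momenta.

\begin{prop}[Monotonicity of the Fourier coefficients]\label{CHmono}
For all $\mu_1,\mu_2,\gamma\ge0$, the sequence $m\mapsto A_{\gamma m}$ is non-increasing on $m\ge\gamma$.
\end{prop}

Set $y=\cos2x$, so that $d\nu=\frac12dy$ on $(-1,1)$. Let $\partial=(1-y^2)\frac d{dy}$ and $\lambda_n=(\omega_n-1)/2$. The eigenvalue equation becomes
\begin{equation}\label{ode}
\partial^2\psi_n+W_n\psi_n=0,\qquad W_n=\lambda_n(\lambda_n+1)(1-y^2)-\frac{\mu_1^2}2(1+y)-\frac{\mu_2^2}2(1-y).
\end{equation}

\begin{lemma}[A pointwise identity]\label{pointwise}
The function $H_n=(\partial\psi_n)^2+W_n\psi_n^2$ satisfies
\[H_n=(1-y^2)\Big(\lambda_n\psi_n^2+\sum_{i<n}e_i^2\Big).\]
\end{lemma}

\begin{proof}
For $n=0$, we have $\partial\psi_0=-\frac12\big(\mu_1(1+y)-\mu_2(1-y)\big)\psi_0$. Substitution gives $H_0=\lambda_0(1-y^2)\psi_0^2$.

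For $n\ge1$, put
\[t_n=\lambda_ny+\frac{\mu_1^2-\mu_2^2}{4\lambda_n},\qquad b_n=\frac{\sqrt{n(n+\mu_1)(n+\mu_2)(n+\mu_1+\mu_2)}}{\lambda_n}.\]
Expanding the squares shows that
\[W_n=b_n^2-t_n^2+\lambda_n(1-y^2),\qquad W_{n-1}=b_n^2-t_n^2-\lambda_n(1-y^2).\]
The Jacobi polynomials $P_n=P_n^{(\mu_1,\mu_2)}$ satisfy \cite[(18.9.17)]{DLMF}
\[2\lambda_n\,\partial P_n=n(\mu_1-\mu_2-2\lambda_ny)P_n+2(n+\mu_1)(n+\mu_2)P_{n-1}.\]
In terms of $\psi_n$, this reads $(\partial+t_n)\psi_n=b_n\psi_{n-1}$. Since $(-\partial+t_n)(\partial+t_n)=-\partial^2-W_n+b_n^2$, we also have $(-\partial+t_n)\psi_{n-1}=b_n\psi_n$.

Use these two relations to eliminate the derivatives. With $U=b_n^2(\psi_n^2+\psi_{n-1}^2)-2b_nt_n\psi_n\psi_{n-1}$, we obtain
\[H_n=U+\lambda_n(1-y^2)\psi_n^2,\qquad H_{n-1}=U-\lambda_n(1-y^2)\psi_{n-1}^2.\]
Thus $H_n-H_{n-1}=\lambda_n(1-y^2)(\psi_n^2+\psi_{n-1}^2)$. The lemma follows by induction, because $\lambda_{n-1}+\lambda_n=\omega_{n-1}$.
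\end{proof}

\begin{lemma}[A recurrence for the Fourier coefficients]\label{recurrence}
For all $n,m\ge0$,
\[\omega_n\Big(\lambda_nA_{nm}-\sum_{i<n}A_{im}\Big)=\omega_m\Big(\lambda_mA_{nm}-\sum_{i<m}A_{ni}\Big).\]
\end{lemma}

\begin{proof}
By \eqref{ode}, $\partial^2(\psi_n^2)=2H_n-4W_n\psi_n^2$. The functions $\psi_n^2$ are polynomials in $y$, and the Legendre operator $(1-y^2)^{-1}\partial^2$ is symmetric on polynomials in $L^2(dy)$. Hence
\[\int_{-1}^1\frac{\psi_n^2H_m-\psi_m^2H_n}{1-y^2}\,dy=2\big(\lambda_m(\lambda_m+1)-\lambda_n(\lambda_n+1)\big)\int_{-1}^1\psi_n^2\psi_m^2\,dy.\]
Multiply by $\omega_n\omega_m/2$. By Lemma \ref{pointwise}, the left-hand side becomes
\[(\lambda_m-\lambda_n)A_{nm}+\omega_m\sum_{i<m}A_{ni}-\omega_n\sum_{i<n}A_{im}.\]
It remains to note that $2\lambda_n(\lambda_n+1)-\lambda_n=\lambda_n\omega_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CHmono}]
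Restrict all indices to $\{0,\dots,n_*\}$, with $n_*$ arbitrary. Define the lower triangular matrix $\mathcal T$ by
\[(\mathcal T\xi)_n=\omega_n\Big(\lambda_n\xi_n-\sum_{i<n}\xi_i\Big).\]
Lemma \ref{recurrence} says that $\mathcal TA=A\mathcal T^\top$.

The diagonal entries $g_n=\lambda_n\omega_n$ of $\mathcal T$ are non-negative and strictly increasing. So $\mathcal T=M\operatorname{diag}(g_n)M^{-1}$, where $M$ is lower triangular with unit diagonal. The matrix $M^{-1}A(M^{-1})^\top$ commutes with $\operatorname{diag}(g_n)$, and is therefore diagonal. Its entries $c_i$ are non-negative, because $A$ is a Gram matrix. Thus
\begin{equation}\label{factor}
A_{\gamma m}=\sum_{i=0}^\gamma c_iM_{\gamma i}M_{mi}\qquad\text{for }m\ge\gamma.
\end{equation}
The $i$-th column of $M$ is an eigenvector of $\mathcal T$, so $(\lambda_n-g_i/\omega_n)M_{ni}=\sum_{n'<n}M_{n'i}$. Subtracting consecutive equations gives
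\[\Big(\lambda_n+1-\frac{g_i}{\omega_{n+1}}\Big)M_{n+1,i}=\Big(\lambda_n+1-\frac{g_i}{\omega_n}\Big)M_{ni}.\]
For $n\ge i$, we have $0\le g_i/\omega_{n+1}\le g_i/\omega_n\le\lambda_n$. As $M_{ii}=1$, it follows that $0<M_{n+1,i}\le M_{ni}$ for all $n\ge i$. Every term in \eqref{factor} is therefore non-increasing in $m\ge\gamma$.
\end{proof}

\subsection{The YM model}
In this subsection $a,b,c$ denote integer frequencies. We use the linearization formula for the polynomials $C_n^{(2)}$; see \cite[(18.18.22)]{DLMF} and \cite[Section 5.3]{CS}. With $(a,b,c)=(\omega_i,\omega_j,\omega_m)$, it states that
\begin{equation}\label{triple}
\int e_ie_je_m\,d\nu=\frac{((a+b)^2-c^2)(c^2-(a-b)^2)}{4\sqrt{2\pi(a^2-1)(b^2-1)(c^2-1)}}
\end{equation}
if $a+b+c$ is even and $|a-b|<c<a+b$. The integral vanishes otherwise. Recall that $B_{ijm}$ is three times this integral.

\begin{prop}[The backreaction identity]\label{YMcoef}
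Let $m\ge\gamma\ge0$, $N=\gamma+2$ and $M=m+2$. Then
\[A_{\gamma m}=\frac{2N(5M^2+2N^2-3)}{15\pi(M^2-1)},\qquad K_m=-3A_{\gamma m}.\]
\end{prop}

\begin{proof}
Put $\Theta=32\pi(N^2-1)(M^2-1)$ and $\Lambda=N(N^2-1)$. By \eqref{K} and \eqref{triple},
\[K_m=\frac32A_{\gamma m}-\frac9\Theta(S_1+S_2),\]
where
\[S_1=\sum_{c=2,4,\dots,2N-2}\frac{c^2(4N^2-c^2)(4M^2-c^2)}{c^2-1},\qquad S_2=\sum_{\substack{c=M-N+2\\ \text{step }2}}^{M+N-2}\frac{X_cY_c(X_c-Y_c)}{c^2-1},\]
with $X_c=(M+N)^2-c^2$ and $Y_c=c^2-(M-N)^2$. Both sums have $N-1$ terms. We evaluate them using power sums and the telescoping identity $\frac2{c^2-1}=\frac1{c-1}-\frac1{c+1}$.

\emph{The sum $S_1$.} Over $c=2,4,\dots,2N-2$, we have $\sum\frac1{c^2-1}=\frac{N-1}{2N-1}$. Hence
\[\sum\frac{c^2(4N^2-c^2)}{c^2-1}=\frac83\Lambda,\qquad\sum c^2(4N^2-c^2)=\frac8{15}\Lambda(4N^2-1).\]
Writing $4M^2-c^2=(4M^2-1)-(c^2-1)$, we get
\[S_1=\tfrac{32}{15}\Lambda\,(5M^2-N^2-1).\]

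\emph{The sum $S_2$.} Let $z=c^2-1$, and let $\zeta_1$ and $\zeta_2$ be the sum and the product of the two numbers $(M\pm N)^2-1$. The summand equals
\[2z^2-3\zeta_1z+\zeta_1^2+2\zeta_2-\zeta_1\zeta_2/z.\]
Write $\beta=N(N-2)$, and let $\langle\cdot\rangle$ be the mean over the $N-1$ values of $c$. Then $\langle(c-M)^2\rangle=\beta/3$ and $\langle(c-M)^4\rangle=\beta(3\beta-4)/15$, while the odd moments vanish. So
\begin{gather*}
\langle z\rangle=M^2-1+\frac\beta3,\qquad\langle z^2\rangle=(M^2-1)^2+2\beta(M^2-1)+\frac{\beta(3\beta+16)}{15},\\
\zeta_2\langle1/z\rangle=M^2-(N+1)^2.
\end{gather*}
On substitution, the terms containing $M$ cancel, and the mean of the summand is $\frac{32}{15}N(N+1)(3N^2-2)$. Thus
\[S_2=\tfrac{32}{15}\Lambda\,(3N^2-2).\]

\emph{The coefficient $A_{\gamma m}$.} Write $G_c=C^{(2)}_{c-2}(\cos x)$ and $F_c=C^{(3)}_{c-2}(\cos x)$, with $F_0=0$. Put $r=r(c)=(c-1)(c+3)$. By \cite[(18.9.7) and \S18.3]{DLMF},
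\[G_c=\frac2c(F_c-F_{c-2}),\qquad\int_0^\pi F_cF_{c'}\sin^6x\,dx=\frac\pi{128}\,r(r+3)\,\delta_{cc'}.\]
Formula \eqref{triple} then gives, with sums over $c=2,4,\dots,2N-2$,
\[G_N^2=\sum\frac{c^2(4N^2-c^2)}{16(c^2-1)}\,G_c=\sum\frac{4N^2-1+r}{4r}\,F_c.\]
The same expansion holds with $M$ in place of $N$. As $M\ge N$, orthogonality yields
\[\Theta A_{\gamma m}=\sum_{c=2,4,\dots,2N-2}\frac{(r+3)(4N^2-1+r)(4M^2-1+r)}r.\]
Over this range $\sum\frac1r=\frac13-\frac N{4N^2-1}$, and so
\[\sum\frac{(r+3)(4N^2-1+r)}r=\frac{16}3\Lambda,\qquad\sum(r+3)(4N^2-1+r)=\frac{16}{15}\Lambda(8N^2-7).\]
Therefore
\[\Theta A_{\gamma m}=\tfrac{64}{15}\Lambda\,(5M^2+2N^2-3)=2(S_1+S_2).\]
This is the stated formula for $A_{\gamma m}$, and it gives $K_m=(\frac32-\frac92)A_{\gamma m}=-3A_{\gamma m}$.
\end{proof}

\section{Non-degeneracy conditions for the 1-modes}\label{sec:ND}

\begin{prop}[Non-degeneracy for all three models]\label{allND}
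Condition \eqref{ND} holds for every $\gamma\ge0$ in CW, in CH with arbitrary momenta, and in YM. Moreover, $K_\gamma>0$ for CW and CH, and $K_\gamma<0$ for YM.
\end{prop}

\begin{proof}
For CW and CH, $a_2=0$ and so $K_m=\frac32A_{\gamma m}$. For YM, $K_m=-3A_{\gamma m}$ by Proposition \ref{YMcoef}. Since $A_{\gamma\gamma}>0$, the statements about $K_\gamma$ follow, and $K_m/K_\gamma=A_{\gamma m}/A_{\gamma\gamma}$ in all cases.

For $m\ge\gamma$, this ratio is at most $1$. For CW this is \eqref{CWcoef}, and for CH it is Proposition \ref{CHmono}. For YM it holds because
\[\frac{5M^2+2N^2-3}{M^2-1}=5+\frac{2N^2+2}{M^2-1}\]
decreases in $M$. If $m>\gamma$ and $N\mid\omega_m$, then $\omega_m\ge2N$. Hence
\[\omega_m^2-2N^2K_m/K_\gamma\ge2N^2>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{check} and Proposition \ref{allND}, Theorem \ref{thm2} applies to each model and each $\gamma$, with the stated sign $\varsigma$. Property (2) follows from \eqref{decay} and Lemma \ref{check}. The constant $\kappa^2=2N^2/|K_\gamma|$ equals
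\[\frac{4N}3\quad\text{(CW)},\qquad\frac{4N^2}{3\int e_\gamma^4\,d\nu}\quad\text{(CH)},\qquad\frac{5\pi N(N^2-1)}{7N^2-3}\quad\text{(YM)}.\qedhere\]
\end{proof}

\end{document}
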